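\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}

\title[The Reid--Tai criterion for liftable actions]
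{Quotient singularities by liftable actions obey the Reid--Tai criterion
in subexponential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act, not necessarily linearly, on a smooth $n$-dimensional
variety in characteristic $p$, and suppose that the action lifts modulo $p^2$.
If $p$ exceeds a constant multiple of $(\log n)^5$, then the quotient is log
terminal, and the ages of the elements of order prime to $p$ decide whether it
is canonical or terminal. For groups with abelian Sylow $p$-subgroups, the bound
on $p$ is absolute. The proof rests on a representation-theoretic estimate of
discrepancies that holds for all finite group actions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In characteristic zero, the birational geometry of moduli spaces relies on two
facts. Quotient singularities are log terminal, and the criterion of Reid,
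Shepherd-Barron and Tai reads off from eigenvalues whether they are canonical or
terminal \cite{Reid,Tai,HM}. Both fail when the characteristic divides the order
of the group. Yasuda \cite{Yperm} proved that quotients by permutation
representations are nevertheless canonical, and he posed the following problem;
for non-linear actions, see \cite{Yopen}.

\begin{problem}\label{prob}
Decide from representation theory whether a wild quotient singularity is
terminal, canonical, log terminal or log canonical.
\end{problem}

The actions that arise from moduli problems are rarely linearizable. On the
other hand, many moduli stacks, such as those of curves and of principally
polarized abelian varieties, are smooth over $\ZZ$. We show that this property
alone restores both facts, far beyond the range in which the groups are tame.

Let $k$ be an algebraically closed field of characteristic $p>0$. Let a finite
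group $G$ act effectively on a smooth variety $Y$ of dimension $n\ge2$. Let
$\pi\colon Y\to X=Y/G$ be the quotient map, and define the $\QQ$-divisor $B$ by
$K_Y=\pi^*(K_X+B)$. We call the action \emph{liftable} if, for every closed
point $y$, the action of the stabilizer $G_y$ on
$\widehat{\cO}_{Y,y}\cong k[[x_1,\dots,x_n]]$ lifts to an action on the
$W_2(k)$-algebra $W_2(k)[[x_1,\dots,x_n]]$. The lift need not fix a
$W_2(k)$-point, and we do not assume that the tangent representation lifts.

Suppose that $\tau\in G_y$ has order $l>1$ prime to $p$. For a primitive $l$-th
root of unity $\zeta$, write the eigenvalues of $\tau$ on $T_y^*Y$ as
$\zeta^{a_i}$ with $0\le a_i<l$. We call the numbers $\sum_i a_i/l$, for all
choices of $(y,\tau,\zeta)$, the \emph{tame ages} of the action.

\begin{thm}\label{thm:main}
Suppose that the action is liftable and that one of the following holds:
\begin{enumerate}
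\item[(a)] $p\ge(10\lceil\log_2n\rceil)^5$;
\item[(b)] $p>10^4$, and the Sylow $p$-subgroups of all $G_y$ are abelian;
\item[(c)] the Sylow $p$-subgroups of all $G_y$ have order at most $p^{p/50}$.
\end{enumerate}
Then $(X,B)$ is Kawamata log terminal. If $B=0$, then $X$ is canonical
(resp.\ terminal) if and only if every tame age is at least $1$ (resp.\ greater
than $1$).
\end{thm}

In case (a), nothing is assumed about the group. Liftable wild actions exist in
every dimension $n\ge p-1$, while (a) allows $n$ to grow like $\exp(cp^{1/5})$.

\begin{cor}\label{cor:stack}
Let $\cX$ be a smooth separated Deligne--Mumford stack of finite type over
$W(k)$, of relative dimension $n\ge2$, with $p\ge(10\lceil\log_2n\rceil)^5$.
Suppose that in each fiber the stabilizers are trivial in codimension one. If
the coarse space of the geometric generic fiber is canonical (resp.\ terminal),
then so is the coarse space of the special fiber. If moreover $\cX$ is proper
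with geometrically connected fibers, then the Kodaira dimension of the second
space is at least that of the first.
\end{cor}

We deduce Theorem \ref{thm:main} from a criterion that needs no lifting and no
bound on $p$. Let $V$ be a representation of a $p$-group $H$. A
\emph{weighting} $w$ of $V$ is a basis $x_1,\dots,x_n$ of $V^*$, with rational
weights $w_1,\dots,w_n$, such that
\[
\sigma x_i=x_i+\sum_{j:\,w_j>w_i}g_{ij}(\sigma)x_j\qquad(\sigma\in H).
\]
Give the function $g_{ij}\colon H\to k$ the degree $w_j-w_i$. Put
$\|w\|=\sum_i|w_i|$ and
\[
D(w)=\min\Big\{\deg\mu\ \Big|\ \mu\text{ is a monomial in the }g_{ij},\
\sum_{\sigma\in H}\mu(\sigma)\ne0\Big\},
\]
with $\min\emptyset=\infty$. For a representation $V$ of any finite group, let
$\alpha(V)$ be the infimum of $\|w\|/D(w)$ over all non-trivial $p$-subgroups
and all their weightings. Define $\alpha_+(V)$ in the same way, allowing only
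non-negative weights.

\begin{thm}\label{thm:crit}
Let the action of $G$ on $Y$ be arbitrary, and regard $T_yY$ as a representation
of $G_y$.
\begin{enumerate}
\item If $\alpha(T_yY)\ge2$ (resp.\ $>2$) for all $y$, then $(X,B)$ is log
canonical (resp.\ Kawamata log terminal).
\item If $\alpha(T_yY)>3$ for all $y$ and $B=0$, then $X$ is canonical (resp.\
terminal) if and only if every tame age is at least $1$ (resp.\ greater than $1$).
\item Let $Y=V^{\oplus N}$ for a faithful representation $V$, and let $p^r>1$ be
the order of a Sylow $p$-subgroup of $G$. Then $(X,B)$ is not log canonical if
$N<1/\alpha_+(V)$, and it is Kawamata log terminal if $N>1/\alpha_+(V)+r$.
\end{enumerate}
\end{thm}

\begin{rem}
Some bound on $p$ is needed in Theorem \ref{thm:main}. For $p=3$, the Jordan
block of size two is the reduction of $\ZZ[\zeta_3]$, and the weights $(0,1)$
give $\alpha_+<1$. A lift to a ramified ring is also insufficient. For $p\ge5$,
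the Jordan block of size three lifts to $W(k)[\zeta_p]$, and the weights
$(0,1,2)$ give $\alpha_+<1$.
\end{rem}

\begin{rem}
Theorem \ref{thm:crit} is not an exact answer to Problem \ref{prob}: its third
assertion locates the threshold only up to the additive error $r$. The constants
in Theorem \ref{thm:main} are large and not optimized, so (a) is an asymptotic
statement. We do not know whether an absolute bound on $p$ suffices for all groups.
\end{rem}

For linear actions, exact criteria are known for cyclic $p$-groups
\cite{Ycyc,Ydisc,Tanno}, and wild-by-tame metacyclic groups are studied in
\cite{TY}. Like \cite{Yperm}, these works use the wild McKay correspondence.
Yamamoto \cite{Yam} showed that Problem \ref{prob} does not reduce to cyclic
subgroups. Totaro \cite{Tot} computed discrepancies for special non-linear
actions of $\ZZ/p\ZZ$. Our lifting hypothesis is modeled on that of Deligne and
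Illusie \cite{DI}, although we do not use their theorem.

Our proof uses neither motivic integration nor resolution of singularities. A
divisor over $X$ determines two lattices of differential forms, one coming from
$X$ and one from $Y$. Their relative position is a weighting whose total weight
is the log discrepancy, and a trace estimate bounds its negative part by $D(w)$.
To bound $D(w)$, we show that liftability forces large Jordan blocks along
certain shifted cyclic subgroups, in the sense of Carlson \cite{Carl}. A
dimension count then treats elementary abelian groups. Commutators reduce the
general case to that one, at the cost of a factor $O(\log^3n)$.

Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:disc}
attaches weightings to divisors, and Section \ref{sec:lift} estimates $D(w)$ for
liftable actions. The main results are proved in Section \ref{sec:proofs}.
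Varieties are quasi-projective over $k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrepancies and ramification}\label{sec:ram}

For a prime divisor $E$ over $X$, let $a(E)$ be its log discrepancy with respect
to $(X,B)$, that is, the discrepancy plus one. The pair is log canonical (resp.\
Kawamata log terminal) if always $a(E)\ge0$ (resp.\ $>0$). When $B=0$, the
variety $X$ is canonical (resp.\ terminal) if $a(E)\ge1$ (resp.\ $>1$) for all
exceptional $E$.

Extend $\ord_E$ to a $\QQ$-valued valuation $v$ of $L=k(Y)$, with valuation ring
$(\cO_L,\fm)$, residue field $\kappa$ and center $\eta\in Y$. The inertia group
consists of the elements preserving $\cO_L$ and acting trivially on $\kappa$. It
has the form $H\rtimes C$. Here $C$ is cyclic of order prime to $p$, and $H$ is a
$p$-group with $\sigma b/b\equiv1\bmod\fm$ for $\sigma\in H$, $b\in L^\times$.
Let $K$ be the fixed field of $H\rtimes C$. It is unramified over $k(X)$ at $v$,
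so $v(K^\times)=\ZZ$.

Let $\Omega_L$ be the $\cO_L$-module of logarithmic differentials, generated by
the $db/b$ with $b\in L^\times$, and define $\Omega_K$ likewise. They are free of
rank $n$, because $k$ is perfect. We have two sublattices of $\Omega_L$, stable
under inertia:
\[
\Lambda=\cO_L\otimes_{\cO_K}\Omega_K,\qquad
M=\cO_L\otimes_{\cO_{Y,\eta}}\Omega_{Y,\eta}.
\]
Write $[\Omega_L:M]$ for the valuation of the determinant of the inclusion. This
is the log discrepancy of $v$ over $Y$. Put $\delta=[\Omega_L:\Lambda]$. As
$K_X+B$ pulls back to $K_Y$, we have
\begin{equation}\label{eq:a}
a(E)=[\Omega_L:M]-\delta.
\end{equation}

\begin{lem}\label{lem:trace}
We have $\delta=\min_{b\in L^\times}\big(v(\Tr_Hb)-v(b)\big)$. If $\#H=p^r$, then
$\Omega_L/\Lambda$ is generated by $r$ elements.
\end{lem}

\begin{proof}
The tame extension $L^H/K$ does not change logarithmic differentials, so we may
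work with $L/L^H$. Rescale $v$ to have value group $\ZZ$ on $L$. Let $e$ be the
ramification index and $d$ the exponent of the different. The extension of
valuation rings is a finite flat complete intersection. Hence $d$ is the order
of the Jacobian \cite{Stacks}, and $\delta=d-e+1$. The ideal $\Tr_H(\fm^i)$ has
valuation $e\lfloor(d+i)/e\rfloor$; see \cite[Chapter III, \S3]{Serre}. This is at
least $\delta+i$, with equality when $d+i\equiv-1\bmod e$. The formula follows.

Next, $L/L^H$ is a tower of $r$ extensions of degree $p$. In each of them the
valuation ring is generated by one element $b$, which is a uniformizer or a unit
with inseparable residue. Then $db/b$ generates the relative logarithmic
differentials.
\end{proof}

\subsection{The filtration defined by a weighting}

Fix a weighting of a representation $V$ of a $p$-group $H$. Let $\cF_d$ be the
space of functions on $H$ spanned by the monomials in the $g_{ij}$ of degree at
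most $d$. The \emph{degree} of a function is the least $d$ for which it lies in
$\cF_d$. If $V$ is faithful, the $g_{ij}$ separate points and every function has
finite degree. Otherwise $D(w)=\infty$. For $s>0$, let $\fa_s\subset kH$ be the
annihilator of the functions of degree less than $s$.

\begin{lem}\label{lem:filt}
Let $V$ be faithful and $f\in\cF_d$.
\begin{enumerate}
\item The function $f(\sigma\sigma')$ lies in
$\sum_{d'+d''=d}\cF_{d'}\otimes\cF_{d''}$. If $W(\sigma)$ is a word in
$\sigma^{\pm1}$ and fixed elements of $H$, then $f\circ W\in\cF_d$.
\item We have $\fa_s\fa_t\subset\fa_{s+t}$, and $\fa_sx_i$ lies in the span of the
$x_j$ with $w_j\ge w_i+s$.
\item The number $D(w)$ is the degree of the indicator function of $1\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
The $(i,j)$ entry of a product or an inverse of unipotent matrices of the given
shape is a homogeneous polynomial of degree $w_j-w_i$ in their entries. This
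gives (1), and the first part of (2) follows by duality. The second part holds
since $\fa_s$ kills the constants and the $g_{ij}$ with $w_j-w_i<s$. Finally, the
functions on $H$ form a free $kH$-module of rank one. Its unique maximal
submodule consists of the functions with sum zero. Each $\cF_d$ is a submodule by
(1), which gives (3).
\end{proof}

\subsection{Pencils of linear maps}

The next lemma is a form of the maximal rank argument of Flanders \cite{Fl}.

\begin{lem}\label{lem:pencil}
Let $\phi_0,\phi_1$ be linear maps between two finite-dimensional vector spaces
over a field with $q\le\infty$ elements. Let $\rho$ be the rank of $\phi_0$, and
suppose that every $\phi_0+t\phi_1$ has rank at most $\rho$. Then the map
$\ker\phi_0\to\operatorname{coker}\phi_0$ induced by $\phi_1$ has rank at most
$\rho/(q-1)$.
\end{lem}

\begin{proof}
Let $c$ be this rank. In suitable bases, $\phi_0+t\phi_1$ has a square submatrix
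of size $\rho+c$ with determinant $t^c(1+O(t))$. This submatrix has corank at
least $c$ for each value of $t$, so the determinant vanishes there to order at
least $c$. Thus $qc\le\rho+c$.
\end{proof}

\begin{lem}\label{lem:vector}
Let $N$ be a module over a finite-dimensional commutative algebra $S$ over such a
field, with $\dim N<q-1$. There is $u\in N$ with $\Ann(u)^2N=0$.
\end{lem}

\begin{proof}
Choose $u$ with $\dim Su$ maximal. Lemma \ref{lem:pencil}, applied to
$s\mapsto s(u+tu')$ for $u'\in N$, gives $\Ann(u)N\subset Su$.
\end{proof}

\section{Discrepancies and weightings}\label{sec:disc}

We keep the notation of Section \ref{sec:ram}.

\begin{prop}\label{prop:key}
Let $E$ be a prime divisor over $X$.
\begin{enumerate}
\item Suppose that $\#H=p^r>1$. There are a closed point $y$ fixed by $H$ and a
weighting $w$ of the $H$-module $T_yY$, with at most $r$ negative weights, such that
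\[
\sum_iw_i=a(E),\qquad \sum_{w_i<0}|w_i|\le D(w),\qquad D(w)\ge1.
\]
\item If $H=1$, then $a(E)>0$. If in addition $C\ne1$, then $a(E)$ is bounded
below by a tame age.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a basis $\lambda_i$ of $\Lambda$ and elements $b_i\in L^\times$ such that
the $b_i\lambda_i$ form a basis of $M$. We may assume that the $\lambda_i$ are
$C$-invariant. Indeed, $C$ acts trivially on $\Lambda/\fm\Lambda$, so their
averages over $C$ again form a basis. The average of $\lambda_i$ stays in the
$C$-stable module $b_i^{-1}M$, and comparing determinants shows that we again get
a basis of $M$.

Put $w_i=v(b_i)$. By \eqref{eq:a}, $\sum w_i=a(E)$. The absolute values of the
negative $w_i$ are the elementary divisors of
$(M+\Lambda)/\Lambda\subset\Omega_L/\Lambda$. Their sum is at most $\delta$, and
there are at most $r$ of them by Lemma \ref{lem:trace}.

If $H=1$, then $\delta=0$, so $a(E)=[\Omega_L:M]>0$ and all $w_i\ge0$. Let $\tau$
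generate $C$, let $l$ be its order, and let it act on $\fm/\fm^2$ by $\zeta$. Its
eigenvalues on $M/\fm M$ are the $\zeta^{lw_i}$. These are also its eigenvalues on
$T_y^*Y$ for $y\in\overline{\{\eta\}}$. This proves (2).

Suppose that $H\ne1$. Express the $\lambda_i$ in a basis of $\Omega_K$ by a matrix
$P\in\mathrm{GL}_n(\cO_L^C)$. For $\sigma\in H$, put $u(\sigma)=\sigma(P)P^{-1}$,
which is congruent to the identity modulo $\fm$. Then
\[
\sigma(b_i\lambda_i)=\frac{\sigma b_i}{b_i}\sum_j\widetilde g_{ij}(\sigma)\,
b_j\lambda_j,\qquad \widetilde g_{ij}(\sigma)=\frac{b_i}{b_j}u_{ij}(\sigma).
\]
Since $M$ is $H$-stable, the $\widetilde g_{ij}(\sigma)$ lie in $\cO_L$. Their
residues $g_{ij}(\sigma)$ give the action on $M/\fm M=\Omega_{Y,\eta}\otimes\kappa$.
For $w_j\le w_i$, they are the entries of the identity matrix. So we have a
weighting over $\kappa$.

A monomial $\widetilde\mu$ of degree $d$ in the $\widetilde g_{ij}$ has the form
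$\sigma\mapsto\beta\sum_lc_l\,\sigma(c_l')$, with $v(\beta)=-d$ and
$c_l,c'_l\in\cO_L^C$. Hence
\[
\sum_{\sigma\in H}\widetilde\mu(\sigma)=\beta\sum_lc_l\Tr_H(c_l').
\]
Each trace has valuation at least $\delta$ by Lemma \ref{lem:trace}. It lies in
$K$, because $C$ normalizes $H$. It also lies in $\fm$, being congruent to
$\#H\cdot c_l'$. So its valuation is at least $1$ as well. Thus every monomial in
the $g_{ij}$ of degree less than $\max(\delta,1)$ has sum zero.

Finally, spread the weighting out over a variety with function field $\kappa$
mapping to $\overline{\{\eta\}}$, and restrict it to a general closed point. These
sums remain zero. We obtain a weighting of some $T_yY$ with the same weights and
$D(w)\ge\max(\delta,1)$.
\end{proof}

\begin{prop}\label{prop:conv}
Let $Y$ be a representation of $G$. If some non-trivial $p$-subgroup $H_0$ has a
non-negative weighting with $\|w\|<D(w)$, then $(X,B)$ is not log canonical.
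\end{prop}

\begin{proof}
Let $v$ be the monomial valuation with $v(x_i)=w_i$. It is a multiple of a
divisorial valuation, and we apply Section \ref{sec:ram} with this scaling. Its
log discrepancy over $Y$ is $\|w\|$, and $H_0\subset H$.

In the expansion of $\sigma(x^\gamma)$, a monomial $\mu$ in the $g_{ij}$
multiplies terms of valuation $v(x^\gamma)+\deg\mu$. Therefore
$v(\Tr_{H_0}b)\ge v(b)+D(w)$ for all polynomials $b$. Using invariant
denominators, we get this for all $b\in L$. Summing over cosets gives the same
bound for $\Tr_H$. So $\delta\ge D(w)$, and we conclude by \eqref{eq:a}.
\end{proof}

\section{Liftable actions and degree estimates}\label{sec:lift}

In this section the action is liftable and $p\ge5$. Fix a closed point $y$, and put
\[
R=\widehat\cO_{Y,y},\qquad T^*=T_y^*Y,\qquad m=(p-3)/2.
\]
The letter $A$ denotes a non-trivial elementary abelian $p$-subgroup of $G_y$, and
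$J\subset kA$ is the augmentation ideal.

\subsection{Large Jordan blocks}

\begin{lem}\label{lem:bock}
Let $\nu$ be an $A$-invariant monomial valuation of $R$, with
$0<\nu(x_i)\le a$ for all $i$. Suppose that $\xi\in J\setminus J^2$ raises $\nu$
by $s$, that is, $\nu(\xi f)\ge\nu(f)+s$ for all $f\in R$. Then $(p-2)s\le a$.
\end{lem}

\begin{proof}
The algebra $kA$ is finite-dimensional and acts faithfully on $R$. We may
therefore choose $(\xi,s)$ with $s$ maximal. Let $\widetilde J$ be the
augmentation ideal of $W_2(k)A$, and lift $\xi$ to $\widetilde\xi\in\widetilde J$.
Since $\xi^p=0$, we have $\widetilde\xi^p=p\theta$ with $\theta\in J$. Modulo
$p\widetilde J^2$, the $p$-th power map on $\widetilde J$ is additive, vanishes on
$\widetilde J^2$, and sends $\sigma-1$ to $-p(\sigma-1)$. So if
$\xi\equiv\sum c_i(\sigma_i-1)\bmod J^2$ for a basis $\sigma_i$ of $A$, then
\[
\theta\equiv-\sum c_i^p(\sigma_i-1)\not\equiv0\pmod{J^2}.
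\]

Lift the $x_i$ to coordinates of the lifted ring. Write its elements uniquely as
$[f_0]+pf_1$, where $f_0,f_1\in R$ and $[f_0]$ is the lift with Teichm\"uller
coefficients. For $c\ge0$, define a multiplicative filtration by
\[
\nu_c([f_0]+pf_1)=\min\{\nu(f_0),\,c+\nu(f_1)\}.
\]
For $\sigma\in A$ we have $\nu_a(\sigma x_i)\ge\nu(x_i)$, so $A$ preserves $\nu_a$.
It follows that $\widetilde\xi[f_0]=[\xi f_0]+pf_2$ with $\nu(f_2)\ge\nu(f_0)-a$.
Hence $\widetilde\xi$ raises $\nu_{a+s}$ by $s$, and $p\theta$ raises it by $ps$.
In other words, $\theta$ raises $\nu$ by $(p-1)s-a$. By maximality this is at
most $s$.
\end{proof}

Let $f\colon A\to(k,+)$ be an injective homomorphism, and put $Q=\#A/p$. The
powers $f^i$, $0\le i<pQ$, form a basis of the functions on $A$. Let $\xi_i\in kA$
be the dual basis, and put $\xi_i=0$ for $i\ge pQ$. Then
\[
\sigma=\sum_if(\sigma)^i\xi_i,\qquad \xi_i\xi_j=\binom{i+j}{i}\xi_{i+j}.
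\]
By Lucas's theorem, $\xi_i$ is a scalar multiple of $\xi_Q^c\,\xi_{i-cQ}$ whenever
$cQ\le i<pQ$. We have $\xi_Q\in J\setminus J^2$, since $\xi_Q$ pairs non-trivially
with the additive function $f^Q$.

\begin{prop}\label{prop:block}
We have $\xi_Q^mT^*\ne0$. In particular, $(z-1)^mT^*\ne0$ for every $z\in G_y$ of
order $p$, and every $p$-subgroup of $G_y$ acts faithfully on $T^*$.
\end{prop}

\begin{proof}
Suppose that $\xi_Q^mT^*=0$. The subspaces $N_t=\sum_{i\ge t}\xi_iT^*$ satisfy
$N_0=T^*$, $\xi_iN_t\subset N_{t+i}$ and $N_{mQ}=0$. Choose coordinates $x_j$ whose
classes form a basis adapted to this filtration, of levels $0\le t_j<mQ$. Define a
monomial valuation by
\[
\nu(x_j)=t_j+(m+1)Q<(2m+1)Q.
\]
Monomials of order at least two have valuation at least $(2m+2)Q$. Hence
$\nu(\xi_ix_j)\ge\nu(x_j)+\min(i,Q)$.

Expand $\sigma(bb')=\sigma(b)\sigma(b')$ in powers of $f$. Each $f^c$ with
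$c\ge pQ$ is a combination of lower powers, so $\xi_i(bb')$ is a combination of the
$(\xi_{i'}b)(\xi_{i''}b')$ with $i'+i''\ge i$. Consequently $\xi_i$ raises $\nu$ by
$\min(i,Q)$ on all of $R$. In particular $\nu$ is invariant, and Lemma
\ref{lem:bock} gives $(p-2)Q<(2m+1)Q$. This is false.

For the last assertions, take $A=\langle z\rangle$, where $\xi_1$ generates $J$.
\end{proof}

\subsection{Elementary abelian groups}

We first place the elements $\xi_Q$ in an algebraic family. View
$\lambda\in A\otimes_{\FF_p}k$ as a linear form on $\Hom(A,k)$. For
$f\in\Hom(A,k)$, put
\[
\iota_\lambda(f)=\sum_{l\ge0}\big(\lambda(f^{p^l})\,t\big)^{1/p^l}.
\]
We work in the ring of Hahn series in $t^{-1}$ that involve only non-negative
powers of $t$. The map $\iota_\lambda$ is $k$-linear, and
$\iota_\lambda(f)^p=\iota_\lambda(f^p)+\lambda(f)^pt^p$. The algebra of functions on
$A$ is generated by a basis $\chi_i$ of $\Hom(A,\FF_p)$, with the relations
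$\chi_i^p=\chi_i$. So $\iota_\lambda$ extends to a homomorphism of this algebra,
modulo the ideal of series whose exponents all exceed $1$.

Let $\xi(\lambda)\in J$ be the linear form that takes the coefficient of $t$ in
$\iota_\lambda$. For additive functions $f_1,\dots,f_c$, it is given by the finite sum
\begin{equation}\label{eq:xi}
\langle\xi(\lambda),f_1\cdots f_c\rangle=
\sum_{p^{-l_1}+\dots+p^{-l_c}=1}\ \prod_i\lambda\big(f_i^{p^{l_i}}\big)^{1/p^{l_i}}.
\end{equation}

\begin{lem}\label{lem:family}
If $\lambda\ne0$, then $\xi(\lambda)^mT^*\ne0$.
\end{lem}

\begin{proof}
Let $A'$ be the smallest subgroup with $\lambda\in A'\otimes k$. The map
$\iota_\lambda$ kills the characters vanishing on $A'$, so we may assume $A=A'$.
Write $\#A=p^r$ and $Q=p^{r-1}$. By the Moore determinant, the linear forms
$f\mapsto\lambda(f^{p^l})^{1/p^l}$, $0\le l<r$, are independent. Choose $f$ on which
they take the values $0,\dots,0,1$. Then $f,f^p,\dots,f^Q$ are linearly independent,
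so $f$ is injective.

Now $\iota_\lambda(f)$ is $t^{1/Q}$ plus terms with smaller exponents. Thus
$\xi(\lambda)=\xi_Q+\sum_{i>Q}c_i\xi_i$, which is $\xi_Q$ times a unit. Apply
Proposition \ref{prop:block}.
\end{proof}

\begin{lem}\label{lem:half}
Let $N$ be a finite-dimensional $kA$-module and $h\ge0$ an integer. Let
$U\subset A\otimes k$ be a subspace such that $\xi(\lambda)^{2\cdot3^h}N\ne0$ for all
non-zero $\lambda\in U$. Then $\dim U\le2^{-h}\dim N$.
\end{lem}

\begin{proof}
We claim that for every $N$ there is an ideal $\fc\subset J$ with
\[
\fc^{2\cdot3^h}N=0,\qquad \dim J/\fc\le2^{-h}\dim N.
\]
This implies the lemma. Indeed, by \eqref{eq:xi}, for large $e$ the coordinates of
$\xi(\lambda)$ are forms of degree $p^e$ in the $p^e$-th roots of the coordinates of
$\lambda\in U$. If $\dim U>\dim J/\fc$, then $\xi(\lambda)\in\fc$ for some
$\lambda\ne0$, contrary to the hypothesis.

If $JN=0$, take $\fc=J$. Otherwise we use induction on $h$, the case $h=0$ being
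Lemma \ref{lem:vector}. Let $S$ be the image of $kA$ in $\End(N)$. Let $\fb$ be
maximal among the ideals of $S$ with square zero, and let $\fd=\Ann_S(\fb)$. Since
$\fb\ne0$, the ideal $\fd$ is nilpotent. Let $c$ be minimal with $\fd^c=0$. The ideal
$\fb+\fd^{\lceil c/2\rceil}$ has square zero, so it equals $\fb$. Hence
$\fd^{\lceil c/2\rceil+1}=0$, which forces $c\le3$.

Let $N[\fb]$ be the submodule killed by $\fb$. Both $\fb N$ and $N/N[\fb]$ have
annihilator $\fd$ in $S$. As $\fb N\subset N[\fb]$, one of them has dimension at most
$\frac12\dim N$. The induction hypothesis for that module gives an ideal $\fc$ of the
required colength such that $\fc^{2\cdot3^{h-1}}$ maps into $\fd$. Since $\fd^3=0$,
the claim follows.
\end{proof}

Now fix a weighting $w$ of the $A$-module $T_yY$. Choose a basis $f_1,\dots,f_r$ of
$\Hom(A,k)$ adapted to the degree filtration, with degrees $s_1,\dots,s_r>0$. Let
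$U_s\subset A\otimes k$ be the annihilator of the $f_i$ with $s_i<s$.

\begin{lem}\label{lem:pbw}
We have $D(w)\le(p-1)\sum s_i$, and $\xi(\lambda)\in\fa_s$ for $\lambda\in U_s$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:filt}(1), the graded algebra associated with $\cF_\bullet$ is a
bialgebra. The leading terms $\bar f_i$ are linearly independent primitive elements.
As usual, it follows that the monomials $\bar f^{\gamma}$ with $0\le\gamma_i<p$ are
independent. Indeed, take a relation of least polynomial degree and apply the reduced
comultiplication. All partial derivatives of its top homogeneous part must vanish,
which is impossible when the exponents are less than $p$.

There are $\#A$ such monomials. Hence $\cF_d$ is spanned by the $f^\gamma$ with
$\gamma_i<p$ and $\sum\gamma_is_i\le d$. This gives the first assertion. Let
$\lambda\in U_s$. In a non-zero term of \eqref{eq:xi}, each factor satisfies
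$p^{l_i}\deg f_i\ge s$. Thus the degrees of the factors add up to at least $s$, which
gives the second assertion.
\end{proof}

\begin{prop}\label{prop:elem}
If $p\ge79$ and $p\ge12\cdot3^h+3$, then $D(w)\le13\cdot2^{-h}\|w\|$.
\end{prop}

\begin{proof}
Put $c=\lfloor m/3\rfloor$, so that $c\ge2\cdot3^h$ and $c\ge(p-7)/6$. Fix $s>0$. Let
$N'\subset N''\subset T^*$ be the submodules spanned by the $x_i$ with $w_i\ge cs/2$
and with $w_i>-cs/2$, respectively. For non-zero $\lambda\in U_s$, Lemma
\ref{lem:pbw} gives $\xi(\lambda)^cN''\subset N'$. Since $\xi(\lambda)^{3c}T^*\ne0$,
the element $\xi(\lambda)^c$ does not kill $N'\oplus T^*/N''$. By Lemma \ref{lem:half},
\[
\#\{i\mid s_i\ge s\}=\dim U_s\le2^{-h}\,\#\{i\mid|w_i|\ge cs/2\}.
\]
Integrating over $s>0$ gives $\sum s_i\le2^{1-h}\|w\|/c$. Finally,
$2(p-1)/c\le12(p-1)/(p-7)\le13$.
\end{proof}

\subsection{Arbitrary $p$-groups}

Let $H\subset G_y$ be a non-trivial $p$-group, and put $\ell=\lceil\log_2n\rceil$. We
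first show that the conjugation action of $H$ on a normal elementary abelian subgroup
is determined by its effect on few elements.

\begin{lem}\label{lem:heis}
Suppose that $c=2\ell+1\le m$. There are no elements $z\ne1$, $a_1,\dots,a_c$ of $A$
and $\tau_1,\dots,\tau_c$ of $H$ such that each $\tau_i$ commutes with $z$ and with
the $a_j$, $j\ne i$, while $\tau_ia_i\tau_i^{-1}=za_i$.
\end{lem}

\begin{proof}
Suppose otherwise. For $I\subset\{1,\dots,c\}$, put $a_I=\prod_{i\in I}a_i$. Since
$2^c>n^2$, there is a non-trivial relation $\sum c_Ia_I=0$ in $\End(T^*)$. Choose $I$
maximal with $c_I\ne0$. For each $i\in I$ in turn, apply the operator
$b\mapsto\tau_ib\tau_i^{-1}-b$ to the relation. The result is
$c_I(z-1)^{\#I}a_I=0$, contradicting Proposition \ref{prop:block}.
\end{proof}

\begin{prop}\label{prop:base}
Suppose that $2\ell+1\le m$ and that $A$ is normal in $H$. Then $A$ has a subset with
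at most $\ell(2\ell^2+4\ell+1)$ elements whose centralizer in $H$ equals that of $A$.
\end{prop}

\begin{proof}
We write $A$ additively. By Lemma \ref{lem:family} and Lemma \ref{lem:half} with
$h=0$, we have $\dim_{\FF_p}A\le n$. Let $\bar H$ be the image of $H$ in
$\mathrm{GL}(A)$. By a \emph{base} for a subgroup of $\bar H$, we mean a subset of $A$
with trivial pointwise stabilizer in that subgroup. We find bases in three steps.

\emph{Step 1: subgroups $1+S$, where $S\subset\End(A)$ is a subspace with
$S\cdot S=0$.} Put $\rho(S)=\max_{a\in A}\dim Sa$ and $c=2\ell+1$. Choose
$a_1,\dots,a_c$ so that the subspace $S'\subset S$ killing all of them has least
dimension. Let $S_i\subset S$ be the subspace killing the $a_j$ with $j\ne i$.

Fix $a\in A$. By minimality, among the maps $S_i\to A$, $x\mapsto x(a_i+ta)$, with
$t\in\FF_p$, the one with $t=0$ has the greatest rank. Its kernel is $S'$. By Lemma
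\ref{lem:pencil}, the image of $S'a$ in $A/S_ia_i$ has dimension at most
$\rho(S)/(p-1)$. On the other hand, $\bigcap_iS_ia_i=0$. Indeed, a non-zero $z$ in
this intersection is killed by $S$, so it would contradict Lemma \ref{lem:heis}. Hence
\[
\rho(S')\le\frac{c}{p-1}\rho(S)\le\frac12\rho(S).
\]
After $\ell+1$ repetitions we reach the zero space. This gives a base with at most
$(\ell+1)(2\ell+1)$ elements.

\emph{Step 2: abelian subgroups.} Put $q=p^\ell>n+1$. Apply Lemma \ref{lem:vector} to
$A\otimes\FF_q$ and the $\FF_q$-algebra generated by the subgroup. The resulting vector
has $\ell$ components in $A$. Any $\sigma,\sigma'$ in the subgroup that fix these
components satisfy $(\sigma-1)(\sigma'-1)=0$. So Step 1 applies to their stabilizer,
and we get a base with at most $2\ell^2+4\ell+1$ elements.

\emph{Step 3: the group $\bar H$.} As a unitriangular group of size at most $2^\ell$,
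it has derived length at most $\ell$. Suppose that the stabilizer of the elements
chosen so far meets the derived subgroup $\bar H^{(i+1)}$ trivially. Then its
intersection with $\bar H^{(i)}$ is abelian, and we add a base for this intersection.
After at most $\ell$ such additions, the stabilizer is trivial.
\end{proof}

Fix a weighting $w$ for $H$. We write $D_H=D(w)$, and $D_A$ for the same invariant of
its restriction to $A$.

\begin{prop}\label{prop:general}
\leavevmode
\begin{enumerate}
\item If $2\ell+1\le m$, then $D_H\le2\ell(\ell+1)^2D_A$ for some $A\subset H$.
\item If $H$ is abelian, then $D_H\le\frac p{p-1}D_A$ for some $A\subset H$.
\item If $\#H=p^r$, then $\lfloor(p-1)^2/16\rfloor\,D_H\le r(p-1)\|w\|$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $A$, let $\varphi$ be a function on $H$ of degree at most $D_A$ whose restriction
to $A$ is the indicator function of $1$.

(1) Let $A$ be maximal among the normal elementary abelian subgroups of $H$. Since $p$
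is odd, a theorem of Alperin \cite{Alp} says that every element of order $p$
centralizing $A$ lies in $A$. Take $a_1,\dots,a_b$ as in Proposition \ref{prop:base},
and consider
\[
\sigma\longmapsto\prod_{i=1}^b\varphi(\sigma a_i\sigma^{-1}a_i^{-1})
\prod_{l=0}^{\ell-1}\varphi\big(\sigma^{p^l}\big).
\]
If $\sigma$ does not centralize $A$, the first product vanishes. The exponent of $H$
divides $p^\ell$, because $T^*$ is faithful. So if $\sigma\ne1$ centralizes $A$, some
$\sigma^{p^l}$ lies in $A\setminus\{1\}$ and the second product vanishes. The function
is therefore the indicator function of $1$. By Lemma \ref{lem:filt}(1), its degree is
at most $(b+\ell)D_A\le2\ell(\ell+1)^2D_A$.

(2) Let $A$ be the $p$-torsion subgroup. For $\xi\in kH$, we have
$\langle\xi,\mathbf 1_A\rangle^p=\langle\xi^p,\mathbf 1_{\{1\}}\rangle$. This vanishes
when $\xi\in\fa_s$ and $ps>D_H$. So $\mathbf 1_A$ has degree at most $D_H/p$. From
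$\mathbf 1_{\{1\}}=\varphi\mathbf 1_A$, we get $D_H\le D_A+D_H/p$.

(3) Put $Z_0=1$, and let $Z_{i+1}/Z_i$ be the $p$-torsion in the center of $H/Z_i$.
Take $A=Z_1$, and let $s$ be the largest degree of an additive function on $A$. We claim
that every character $Z_{i+1}/Z_i\to\FF_p$ extends from $Z_{i+1}$ to a function on $H$
of degree at most $s$. This is clear for $i=0$. For $i\ge1$, the maps
$\sigma\mapsto\sigma^p$ and $\sigma\mapsto[\sigma,\tau]$, $\tau\in H$, induce
homomorphisms $Z_{i+1}/Z_i\to Z_i/Z_{i-1}$, since $p$ is odd. Their common kernel is
trivial. So the claim follows by induction from Lemma \ref{lem:filt}(1).

Choose bases of these character groups, and extend them to $r$ such functions $f$. Then
$\prod(1-f^{p-1})$ is the indicator function of $1$, so $D_H\le r(p-1)s$.

Next take $0\ne\lambda\in U_s$ and $u\in T^*$ with $\xi(\lambda)^mu\ne0$. Since
$\xi(\lambda)\in\fa_s$, the lowest weights occurring in
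$u,\xi(\lambda)u,\dots,\xi(\lambda)^mu$ increase by at least $s$ at each step. Hence
$\|w\|\ge\lfloor(m+1)^2/4\rfloor s$, which proves (3).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:crit}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:crit}}

Suppose that $\alpha(T_yY)\ge2$ for all $y$, so that every $D(w)$ is finite. If $E$ is
a divisor with $H\ne1$, Proposition \ref{prop:key} gives
\begin{equation}\label{eq:wild}
a(E)\ge\|w\|-2D(w)\ge(\alpha(T_yY)-2)D(w)\ge\alpha(T_yY)-2
\end{equation}
for some $y$. If $H=1$, then $a(E)>0$. This proves (1).

For (2), let $E$ be exceptional. If $H\ne1$, then $a(E)>1$ by \eqref{eq:wild}. If
$H=C=1$, then $a(E)\ge2$ since $Y$ is smooth. In the remaining case, $a(E)$ is at least
a tame age. Thus the conditions on ages are sufficient.

Conversely, let $(y,\tau,\zeta)$ define a tame age. Choose local coordinates with
$\tau x_i=\zeta^{a_i}x_i$, and let $v$ be the monomial valuation with $v(x_i)=a_i/l$. It
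takes integer values on $\tau$-invariant functions. Its restriction to $k(X)$ is
therefore $c\ord_E$ for an integer $c\ge1$. Since $B=0$, the element $\tau$ fixes no
divisor pointwise, so $E$ is exceptional. By \eqref{eq:a}, $c\,a(E)\le\sum a_i/l$. Thus
the conditions are necessary.

For (3), repeat a weighting of $V$ on each of the $N$ summands. This multiplies $\|w\|$
by $N$ and leaves $D(w)$ unchanged, so the first claim follows from Proposition
\ref{prop:conv}.

For the second claim, let $E$ be a divisor with $H\ne1$, and take the weighting $w$ of
$V^{\oplus N}$ given by Proposition \ref{prop:key}. A change of basis compatible with the
weight filtration does not alter the spaces $\cF_d$. So we may assume that the basis is
also adapted to the flag of the partial sums $(V^*)^{\oplus j}$. The diagonal blocks are
then $N$ weightings of $V$. Each has invariant at least $D(w)$, because its matrix
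coefficients are among the $g_{ij}$. At least $N-r$ of them are non-negative. Hence
\[
a(E)=\sum w_i\ge(N-r)\alpha_+(V)D(w)-D(w)>0.
\]
This completes the proof of Theorem \ref{thm:crit}.

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:crit}, it suffices to show that $\alpha(T_yY)>3$ whenever $p$ divides
$\#G_y$.

\subsubsection*{Case (a)}
Proposition \ref{prop:block} gives $n\ge(p-1)/2$, so $\ell\ge16$. Clearly $2\ell+1\le m$.
Choose $h$ with
\[
78\,\ell(\ell+1)^2<2^h\le156\,\ell(\ell+1)^2.
\]
Then $3^h\le(2^h)^{8/5}\le(177\ell^3)^{8/5}\le4000\ell^5$, so $12\cdot3^h+3\le p$.
Propositions \ref{prop:elem} and \ref{prop:general}(1) give
\[
\alpha(T_yY)\ge\frac{2^h}{26\,\ell(\ell+1)^2}>3.
\]

\subsubsection*{Case (b)}
We may take $h=6$ in Proposition \ref{prop:elem}. With Proposition
\ref{prop:general}(2), this gives $\alpha(T_yY)\ge\frac{64}{13}(1-\frac1p)>3$.

\subsubsection*{Case (c)}
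Here $1\le r\le p/50$, so $p\ge53$. Proposition \ref{prop:general}(3) gives
\[
\alpha(T_yY)\ge\frac{50\lfloor(p-1)^2/16\rfloor}{p(p-1)}>3.
\]
This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:stack}}

\'Etale locally on its coarse space, the special fiber is $[Y/G]$ for an effective action
with $B=0$. The automorphism group of a $k$-point acts on its complete local ring
$W(k)[[x_1,\dots,x_n]]$ in $\cX$, so the action is liftable. An automorphism of order prime
to $p$ can be linearized on this ring by averaging. It therefore extends to an automorphism
of a point in characteristic zero with the same ages. The classical criterion \cite{Reid}
bounds these ages, and Theorem \ref{thm:main} gives the first assertion.

Suppose now that $\cX$ is proper. Both coarse spaces are canonical and agree with their
stacks in codimension one. So their plurigenera are the dimensions of the spaces of sections
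of $\omega_{\cX/W(k)}^{\otimes j}$ on the two fibers. The module
$H^0(\cX,\omega_{\cX/W(k)}^{\otimes j})$ is finite free over $W(k)$, and its reduction modulo
$p$ injects into the sections on the special fiber. This gives the second assertion.

\end{document}
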